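\documentclass{amsart}
\usepackage{amssymb,bussproofs}
\usepackage[round]{natbib}

\newcommand{\N}{\mathbf{N}_m^l\mathbf{X}}
\newcommand{\Ns}{\mathbf{N}^l\mathbf{X}}
\newcommand{\LX}{\mathbf{LX}}
\newcommand{\LJX}{\mathbf{LJX}}
\newcommand{\op}{\mathord{\circledast}}
\newcommand{\In}[1]{\mathord{#1}\textup{\textsc{i}}}
\newcommand{\El}[1]{\mathord{#1}\textup{\textsc{e}}}
\newcommand{\St}{\textup{\textsc{s}}}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title[Normalization without segments]{Normalization without segments
for generalized natural deduction calculi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zach's normalization theorem covers the multi-conclusion natural
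deduction calculus generated by any set of truth-functional
connectives. We give a short proof with the same conversions. It is one
induction, with three cases, in which all pending eliminations move up
the derivation together. No segment is selected, measured, or counted.
The resulting derivation is normal in the stronger sense that all its
major premises are initial sequents. The argument also applies to the
single-conclusion calculi, and cut elimination for both kinds of
sequent calculus follows.
\end{abstract}

\maketitle

\section{Introduction}

A proof of normalization has to supply conversions, and an order in
which to apply them. Since \citet{Prawitz1965}, the order has usually
been described in terms of maximal segments: one chooses a suitable
segment of highest degree, removes it, and checks what has happened to
the others. With multiple conclusions this takes some care. Segments
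can overlap, and because of contraction several of them can end in the
same inference.

\citet[\S7]{Zach2021} follows this plan in a very general setting. From
the truth tables of a set~$X$ of connectives he obtains a
multi-conclusion calculus~$\N$, and his theorem is that each of its
cut-free derivations can be made normal by local transformations. The
proof is by induction on the highest degree of a maximal segment and
the number of segments of that degree. Within this induction a segment
is chosen subject to two conditions on its position relative to the
others. It is then shortened by a further induction with five cases,
and removed by means of a resolution refutation.

We show that this accounting can be dropped. Regard a derivation as an
upper part followed by a \emph{block} of eliminations whose minor
premises have already been dealt with. To begin with, the block is
empty. We push the whole block through the last inference of the upper
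part, and if that inference is itself an elimination, it joins the
block. Since only the height of the upper part is measured, it costs
nothing to copy eliminations at a contraction. The upper part shrinks
until a detour is converted, and at that point the highest degree of
the outstanding eliminations drops. Thus one induction does the work
of finding a segment, shortening it, and going on to the next. It also
avoids a difficulty with the original measure, which the conversion for
weakening can increase (see \S\ref{sec:norm}).

The contribution here is the form of this induction; its ingredients
are familiar. Treating several occurrences at once is the idea behind
the mix rule of \citet{Gentzen1935} and the structural reduction of
\citet{Parigot1992}, and a block resembles the stack in the machine of
\citet{Krivine2007}. The normal form we aim for is that of
\citet{vonPlato2001}. Closest in method are \citet{JM2003}, who work
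with lists of eliminations in single-conclusion $\lambda$-calculi. They
obtain normalization from closure lemmas for application and
substitution, proved by induction on types with a side induction on
terms. No such preliminary inductions are needed below.

There are other approaches to related calculi. \citet{Suresh2026}
avoids segments for the usual single-conclusion systems by assigning
weights to cuts and giving conditions that determine which cut to
reduce next. \citet{GH2023} prove normalization for a classical
multi-conclusion calculus of their own, also derived from truth tables.
For its intuitionistic counterpart, strong normalization is due to
\citet{GGH2019}, and \citet{Abel2021} gives a model-theoretic proof.
One can also obtain normal derivations by translating into a sequent
calculus and back, as \citet{Cuconato2026} does, but this does not by
itself provide a sequence of conversions.

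We first set out the rules (\S\ref{sec:rules}) and the conversions
(\S\ref{sec:conv}), and then prove the theorem (\S\ref{sec:norm}). We
go on to adapt the proof to single conclusions (\S\ref{sec:single}) and
to deduce cut elimination (\S\ref{sec:cut}). No result from the
literature is assumed. Like the original theorem, ours concerns
propositional calculi with general elimination rules.

\section{Multi-conclusion calculi}\label{sec:rules}

Fix a set~$X$ of connectives. The \emph{degree} $\deg A$ of a formula
is the number of occurrences of connectives in it. An introduction or
elimination rule for an $n$-ary connective~$\op$ is specified by a
finite list of \emph{clauses} $\Pi_i \vdash \Lambda_i$, where
$\Pi_i,\Lambda_i\subseteq\{p_1,\dots,p_n\}$. A valuation
\emph{falsifies} such a clause if it makes all of $\Pi_i$ true and all
of $\Lambda_i$ false. A connective may have several rules of either
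kind. Our only hypothesis is the condition which \citet{AL2001} call
coherence:
\begin{itemize}
\item[$(*)$] Given an introduction rule and an elimination rule for the
same connective, every valuation falsifies a clause of one of the two.
\end{itemize}
In Zach's calculi the two lists are conjunctive normal forms of
$\op(\vec p\,)$ and of its negation, so $(*)$ holds. His split rules
arise by passing to subclauses, which preserves~$(*)$.

In a sequent $\Gamma\vdash\Delta$ of~$\N$, the antecedent $\Gamma$ is a
finite set of labelled formulas $x\colon A$, the \emph{open
assumptions}, and the succedent $\Delta$ is a finite multiset of
formulas. Derivations start from \emph{initial sequents}
$x\colon A\vdash A$. We write weakening and contraction as the cases
$k=0$ and $k=2$ of one \emph{structural} rule, where $A^k$ stands for
$k$ copies of~$A$:
\[
\frac{\Gamma\vdash\Delta,A^k}{\Gamma\vdash\Delta,A}\;\St_k
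\]
The introduction and elimination rules have the forms
\[
\frac{\Pi_1,\Gamma_1\vdash\Delta_1,\Lambda_1\quad\cdots\quad
      \Pi_m,\Gamma_m\vdash\Delta_m,\Lambda_m}
     {\Gamma_1,\dots,\Gamma_m\vdash\Delta_1,\dots,\Delta_m,\op(\vec A)}
\;\In\op
\]
\[
\frac{\Gamma_0\vdash\Delta_0,\op(\vec A)\qquad
      \Pi_1,\Gamma_1\vdash\Delta_1,\Lambda_1\quad\cdots\quad
      \Pi_m,\Gamma_m\vdash\Delta_m,\Lambda_m}
     {\Gamma_0,\dots,\Gamma_m\vdash\Delta_0,\dots,\Delta_m}
\;\El\op
\]
Here $p_j$ is instantiated by $A_j$ in $\Lambda_i$ and by
$x_j\colon A_j$ in~$\Pi_i$. The assumptions in $\Pi_i$ are
\emph{discharged}, and any of them may be absent from the premise.
Discharged labels are tacitly renamed to avoid clashes. Cut is not
among the rules.

The first premise of $\El\op$ is its \emph{major} premise, the others
are \emph{minor}, and the displayed $\op(\vec A)$ is its \emph{major
formula}. The formula displayed in the conclusion of $\St_k$ or
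$\In\op$ is \emph{principal}. The members of the $\Gamma$'s and
$\Delta$'s are \emph{side formulas}. We keep track of occurrences in
succedents, so that a side formula in the succedent of a conclusion is
inherited from exactly one occurrence in exactly one premise. Note that
the conclusion of an elimination has side formulas only.

\section{Substitution and conversions}\label{sec:conv}

Let $\gamma$ derive $\Gamma\vdash\Delta,A$ and let $\gamma'$ derive
$\Gamma'\vdash\Delta'$. To form the \emph{substitution}
$\gamma'[\gamma/x\colon A]$, put $\gamma$ in place of each initial
sequent $x\colon A\vdash A$ whose assumption stays open in~$\gamma'$,
and carry $\Gamma$ and $\Delta$ down as side formulas. At the end,
contract the copies of $\Delta$ to one, or add $\Delta$ by weakening if
there is no copy. The result has succedent $\Delta,\Delta'$, and its
open assumptions lie in $\Gamma\cup(\Gamma'\setminus\{x\colon A\})$.

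We write $R(\delta_1,\dots,\delta_m)$ for the derivation with last
inference $R$ and immediate subderivations~$\delta_i$. An
\emph{eliminator}~$e$ is an elimination inference together with
derivations of its minor premises, its \emph{minor derivations}. If
$\delta$ is supplied as the derivation of the major premise, we write
$\delta e$ for the result, and say that $e$ \emph{acts on} the
occurrence that serves as major formula. The notation associates to the
left.

There are three \emph{conversions}, according to the origin of the
occurrence on which $e$ acts.
\begin{itemize}
\item[(P)] If it is a side formula of an inference~$R$ of any kind,
inherited from~$\delta_i$, then
\[
R(\delta_1,\dots,\delta_i,\dots,\delta_m)\,e \;\longrightarrow\;
R(\delta_1,\dots,\delta_i e,\dots,\delta_m).
\]
\item[(S)] If it is the principal formula of~$\St_k$, then
\[
\St_k(\delta)\,e\;\longrightarrow\;\St_k^*(\delta e_1\dots e_k).
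\]
Here $e_1,\dots,e_k$ are copies of $e$ acting on the $k$ occurrences in
the premise, and $\St_k^*$ applies $\St_k$ once for each side formula
that the minor premises of $e$ contribute to the succedent.
\item[(D)] If it is the principal formula $\op(\vec A)$ of an
introduction, we have a \emph{detour}
$\In\op(\delta_1,\dots,\delta_m)\,e$. This is replaced by a
\emph{reduct}: a derivation with the same succedent and no new open
assumptions, built from the $\delta_i$ and the minor derivations of~$e$
by structural inferences and substitutions for assumptions of the form
$x\colon A_j$.
\end{itemize}
Conversions preserve the succedent and add no open assumptions. As
discharge may be vacuous, they can be applied to any subderivation of
the form shown. We say that $\delta$ \emph{reduces to} $\delta'$ if
finitely many such steps, possibly none, lead from $\delta$
to~$\delta'$.

These are the transformations of \citet[\S7]{Zach2021}. His
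permutation cases 1, 2, 4, and~5 make up~(P). His case~3 and his
conversion for weakening make up~(S). In~(D) he reads the reduct off a
resolution refutation. Our proof works \emph{however the reducts are
chosen}, so all we need is that one exists. The argument for this is
the usual one by semantic trees \citep{KH1969}.

\begin{lem}\label{lem:reduct}
Every detour has a reduct.
\end{lem}

\begin{proof}
Let the detour end in $\Gamma\vdash\Delta$. Rename so that both of its
inferences discharge $A_j$ under the label~$x_j$, where
$x_1,\dots,x_n$ are new and distinct. For $v\in\{\top,\bot\}^k$ with
$k\le n$, let $T_v$ result from $\Gamma\vdash\Delta$ by adding, for
each $j\le k$, the assumption $x_j\colon A_j$ if $v_j=\top$ and the
conclusion $A_j$ if $v_j=\bot$. By downward induction on~$k$ we derive
a subsequent of $T_v$ by the means allowed in~(D).

If $k=n$, then $v$ falsifies a clause of one of the two rules, and the
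corresponding premise is a subsequent of~$T_v$. If $k<n$, take the
derivations $\gamma$ for $v\bot$ and $\gamma'$ for~$v\top$. If $\gamma$
already ends in a subsequent of~$T_v$, keep it. Otherwise its succedent
contains $A_{k+1}$, and we take
$\gamma'[\gamma/x_{k+1}\colon A_{k+1}]$ and contract duplicates. At
$k=0$, weaken the succedent to~$\Delta$.
\end{proof}

\section{Normalization for multi-conclusion calculi}\label{sec:norm}

A \emph{maximal segment} is a thread of occurrences in succedents which
starts at the principal formula of an introduction or weakening, runs
through side formulas and contractions, and ends at a major formula. A
derivation without one is \emph{normal}. We need this notion only to
state the theorem. The proof uses a cruder one.

\begin{defn}
An elimination is \emph{outstanding} if the derivation of its major
premise is not just an initial sequent. The \emph{rank} $\rk\delta$ is
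the highest degree of the major formula of an outstanding elimination
in~$\delta$, or $0$ if there is none.
\end{defn}

Major formulas have positive degree, and a maximal segment can only end
at an outstanding elimination. So derivations of rank~$0$ are normal.

\begin{lem}\label{lem:rank}
\textup{(a)} Conversions \textup{(P)} and \textup{(S)} do not increase
the rank.

\textup{(b)} If $\delta_1,\dots,\delta_m$ and the minor derivations of
$e$ have rank~$0$, every reduct of the detour
$\In\op(\delta_1,\dots,\delta_m)\,e$ has rank less than
$\deg\op(\vec A)$.
\end{lem}

\begin{proof}
(a) The elimination that is moved was already outstanding. Any other
elimination whose major premise was an initial sequent keeps that
premise in every copy.

(b) An elimination can become outstanding only when a substitution
replaces its major premise. Its major formula is then one of
the~$A_j$.\footnote{Zach's version of substitution also puts weakenings
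directly below the initial sequents that are not replaced. With that
convention, (b) holds once (P) has been used to move eliminations back
up to those initial sequents. Nothing else changes.}
\end{proof}

\begin{thm}\label{thm:norm}
Every derivation of $\Gamma\vdash\Delta$ in $\N$ reduces to a
derivation of rank~$0$, and hence to a normal derivation, of
$\Gamma'\vdash\Delta$ for some $\Gamma'\subseteq\Gamma$.
\end{thm}

\begin{proof}
A \emph{block} for $\delta$ is a finite sequence $E$ of eliminators
which act on distinct occurrences in the end-sequent of~$\delta$, and
whose minor derivations have rank~$0$. We show:
\begin{quote}
For every derivation $\delta$ and every block $E$ for $\delta$, the
derivation $\delta E$ reduces to one of rank~$0$.
\end{quote}
The theorem is the case where $E$ is empty. We use lexicographic
induction on
\[
\bigl(\,\rk(\delta E),\ \text{height of }\delta\,\bigr).
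\]

If $\delta$ is an initial sequent, then $E$ has at most one member, and
$\delta E$ has rank~$0$.

Let $\delta=R(\delta_1,\dots,\delta_m)$. At most one member of $E$ acts
on a principal formula of~$R$; call it~$e$ if it exists. The other
members act on side formulas. Using~(P), move each of them in turn,
topmost first, past $e$ if necessary and then past~$R$. We obtain
\[
R(\delta_1E_1,\dots,\delta_mE_m)
\qquad\text{or}\qquad
R(\delta_1E_1,\dots,\delta_mE_m)\,e,
\]
where $E_i$ is a block for $\delta_i$ acting only on side formulas
of~$R$. By Lemma~\ref{lem:rank}(a), $\rk(\delta_iE_i)\le\rk(\delta E)$,
and $\delta_i$ has smaller height than~$\delta$. So the induction
hypothesis applies to each pair $\delta_i$,~$E_i$.

\begin{enumerate}
\item \emph{$R$ is an elimination}, with major premise derived
by~$\delta_1$. Then there is no~$e$. Reduce
$\delta_2E_2,\dots,\delta_mE_m$ to rank~$0$. With these as minor
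derivations, $R$ is an eliminator~$f$, and the whole derivation is
$\delta_1E_1f$. Its rank has not increased. No member of $E_1$ acts on
the major formula of~$f$, so $E_1f$ is a block for~$\delta_1$. Apply
the induction hypothesis to $\delta_1$ and this block.

\item \emph{$R$ is $\St_k$ and $e$ exists.} Conversion~(S) gives
$\St_k^*(\delta_1E_1e_1\dots e_k)$ without increasing the rank. Again
$E_1e_1\dots e_k$ is a block for~$\delta_1$. Apply the induction
hypothesis to $\delta_1$ and this block; the structural inferences
below do not affect the rank.

\item \emph{Otherwise}, reduce every $\delta_iE_i$ to rank~$0$. If
there is no~$e$, we are done. If there is, then $R$ is an introduction
and we have a detour, on $\op(\vec A)$ say. Convert it to a
reduct~$\delta'$. By Lemma~\ref{lem:rank}(b), and because $e$ is
outstanding in~$\delta E$,
\[
\rk\delta'<\deg\op(\vec A)\le\rk(\delta E).
\]
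Apply the induction hypothesis to $\delta'$ and the empty block.\qedhere
\end{enumerate}
\end{proof}

As an illustration, take Zach's example of three overlapping segments.
Let $\alpha$ and $\beta$ have succedents $A,B,C$ and $D$, respectively.
Introduce $A\lor B$ below~$\alpha$, add it by weakening below~$\beta$,
introduce $C\land D$, and contract the two disjunctions. Then apply
eliminators $c$ for $C\land D$ and $d$ for $A\lor B$, whose minor
derivations we take to have rank~$0$. Case~(1), used twice, puts both
in the block. Case~(2) and the next round of permutations give
\begin{align*}
\St_2\bigl(\In\land(\In\lor(\alpha),\St_0(\beta))\bigr)\,c\,d
&\longrightarrow^*
\St_2^*\bigl(\In\land(\In\lor(\alpha),\St_0(\beta))\,c\,d_1d_2\bigr)\\
&\longrightarrow^*
\St_2^*\bigl(\In\land(\In\lor(\alpha)\,d_1,\ \St_0(\beta)\,d_2)\,c\bigr).
\end{align*}
Case~(3) now treats the two premises of $\In\land$ independently, and
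then converts the detour on $C\land D$. The question of which segment
is topmost does not come up.

There is a reason for letting the rank count all outstanding
eliminations, including those at which no maximal segment ends. Let $B$
be $(p\land q)\land r$, and consider
\begin{prooftree}
\AxiomC{$z\colon r\vdash r$}
\RightLabel{$\St_0$}
\UnaryInfC{$z\colon r\vdash r,p\land q$}
\AxiomC{$y\colon B\vdash B$}
\RightLabel{$\El\land$}
\BinaryInfC{$z\colon r,y\colon B\vdash r,B$}
\AxiomC{$u\colon r\vdash r$}
\RightLabel{$\El\land$}
\BinaryInfC{$z\colon r,y\colon B\vdash r,r$}
\end{prooftree}
The only maximal segment is that of $p\land q$, of degree~$1$. When it
is removed by~(S), the formula $B$ is supplied by weakening, and a
maximal segment of degree~$2$ appears. So the induction measure of
\citet[\S7]{Zach2021} goes up at this step, and that proof needs an
additional argument here. The rank is $2$ both before and after.

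\section{Single-conclusion calculi}\label{sec:single}

In the calculus $\Ns$ of \citet[\S10]{Zach2021}, a succedent has at
most one formula. Accordingly each $\Lambda_i$ has at most one member,
there is no contraction, and weakening applies only to an empty
succedent. Side formulas on the right occur only in eliminations. There
the minor premises with empty $\Lambda_i$ all have the same succedent
as the conclusion, and if there is no such premise, that succedent is
empty. Conversion~(P) therefore copies $e$ into each of these minor
premises. The other conversions are as before.

\begin{prop}\label{prop:single}
Theorem~\ref{thm:norm} holds for $\Ns$.
\end{prop}

\begin{proof}
A derivation substituted for $x\colon A$ now has $A$ as its whole
succedent, so substitution changes no succedent. The construction in
Lemma~\ref{lem:reduct} thus needs no contraction and at most one
weakening, at the end, and it stays within~$\Ns$. The proof of
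Lemma~\ref{lem:rank} is unchanged. So is that of
Theorem~\ref{thm:norm}: a member of $E$ may now be copied into several
of the~$E_i$, but each $E_i$ is still a block for~$\delta_i$ acting
only on side formulas.
\end{proof}

\section{Cut elimination}\label{sec:cut}

The sequent calculus $\LX$ has unlabelled initial sequents $A\vdash A$,
the rules of weakening, contraction, and exchange on both sides, and
cut. The clauses of an introduction rule give a right rule, with
premises $\Pi_i,\Gamma\vdash\Delta,\Lambda_i$ and conclusion
$\Gamma\vdash\Delta,\op(\vec A)$. Those of an elimination rule likewise
give a left rule, with conclusion $\op(\vec A),\Gamma\vdash\Delta$.
Restricting succedents as in \S\ref{sec:single} yields~$\LJX$.

Cut elimination for $\LX$ goes back to \citet{BFZ1994}, and
\citet[\S\S6,~8]{Zach2021} treats both calculi by Gentzen's method.
Because we have reached rank~$0$, a separate argument of that kind is
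unnecessary. The translations of \citet{vonPlato2001} suffice.

\begin{cor}
A sequent provable in $\LX$ or $\LJX$ has a cut-free proof in the same
calculus.
\end{cor}

\begin{proof}
Fix a label $x_A$ for each formula~$A$. We translate a proof of
$\Gamma\vdash\Delta$, inference by inference, into a derivation in $\N$
or $\Ns$ with succedent $\Delta$ and with open assumptions among the
$x_A\colon A$ for $A$ in~$\Gamma$. Exchanges and left structural
inferences are omitted, and right weakenings and contractions are kept.
A cut becomes a substitution, and a right rule an introduction. A left
rule for the formula $B$ becomes an elimination with major premise
$x_B\colon B\vdash B$. In~$\N$, structural inferences after each
logical inference restore a single copy of the shared context.

Reduce the result to rank~$0$ by Theorem~\ref{thm:norm} or
Proposition~\ref{prop:single}, and erase the labels. Every elimination
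now has an initial major premise $B\vdash B$, so $B$ occurs in the
antecedent of its conclusion. Drop that premise. Up to weakening,
contraction, and exchange, each elimination is then a left rule and
each introduction a right rule. Final weakenings supply any missing
members of~$\Gamma$.
\end{proof}

\end{document}
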